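\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\def\LL{{\mathcal L}}
\def\MM{{\mathcal M}}
\def\II{{\mathcal I}}
\def\RR{{\mathcal R}}
\def\real{\mathbb{R}}
\def\complex{\mathbb{C}}
\def\eps{\varepsilon}
\def\vs{\varsigma}
\def\rv{\mathbf{r}}
\def\lv{\mathbf{l}}
\def\nv{\mathbf{n}}
\def\even{{\rm e}}
\def\odd{{\rm o}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\title[Arbitrary dynamics near a Turing instability]{Arbitrary finite dimensional dynamics near a Turing instability, and strange attractors for the Brusselator on an interval}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

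\begin{abstract}
We prove that the Brusselator system on an interval, with homogeneous Dirichlet conditions and a suitable positive analytic feed, reproduces any given flow on a closed manifold, up to a change of time unit and an arbitrarily small $C^r$ error, on an attracting invariant manifold. In particular it has strange attractors of arbitrarily large dimension. The mechanism is general: for any two-component system at a nondegenerate Turing instability, on a long interval, an arbitrarily small static perturbation of the feed of one species is enough.
\end{abstract}
\maketitle

\section{Introduction and main results}

Since Turing \cite{T}, the instability that diffusion can induce in a stable chemical equilibrium has been the standard explanation of stationary patterns. In one space dimension, and close to the threshold, the leading order dynamics is a gradient flow, and one expects solutions to settle down. We show that an arbitrarily small, time independent variation in the supply of one species can replace this picture by any finite dimensional dynamics.

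Our main example is the Brusselator
\begin{equation}\label{brussel}
\begin{cases}
U_t-d_1U_{xx}=a(x)-(b+1)U+U^2V\\
V_t-d_2V_{xx}=bU-U^2V\\
U(0,t)=U(\pi,t)=V(0,t)=V(\pi,t)=0\,,
\end{cases}
\end{equation}
where $b,d_1,d_2$ are positive constants and $a$ is the feed. For $a=\sin x$, Arioli \cite{A} obtained with computer assistance a branch of stationary solutions, a Hopf bifurcation and a branch of periodic solutions. Further periodic orbits, and evidence of period doubling, were found in \cite{BKZ}. Chaos has long been expected in the Brusselator with diffusion \cite{K,G}. It has been proved for two coupled ordinary Brusselators \cite{DIR}, but we know of no proof for \eqref{brussel}. For analytic proofs of chaos in other parabolic systems on the line see \cite{TZ,CHR}.

Scalar parabolic equations on an interval have convergent dynamics \cite{M}. Complicated vector fields, or their jets, can be realized on invariant manifolds if one adds a nonlocal term \cite{FP} or works in higher dimension \cite{P,DP}, with a nonlinearity designed for the purpose. The closest earlier result is due to Vakulenko \cite{V}. He keeps the kinetics of a two-component system fixed and obtains all structurally stable dynamics on a two-dimensional domain, by choosing the diffusion coefficients and sources in both equations. Here we have one space dimension and one source, which is positive in Theorem \ref{th:bru} and almost constant in Theorem \ref{th:tur}.

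A \emph{target} consists of a smooth vector field $X$ on a closed manifold $\MM$, an integer $r\ge1$ and a number $\eta>0$. A local semiflow on a Hilbert space \emph{realizes} the target if there are a $C^{r+1}$ embedding $\iota$ of $\MM$, a vector field $\tilde X$ with $\|\tilde X-X\|_{C^r}<\eta$ and a constant $\tau>0$ such that:
\begin{itemize}
\item[(a)] $\iota$ maps the trajectories of $\tau\tilde X$ to trajectories of the semiflow;
\item[(b)] $\iota(\MM)$ is Lyapunov stable, and every trajectory starting near it approaches exponentially a trajectory on it;
\item[(c)] for some $\nu>(r+1)\nu_0>0$ and all $t\ge0$, the linearized semiflow at time $t$ is $O(e^{-\nu t})$ on the normal (quotient) bundle of $\iota(\MM)$, and its inverse on the tangent bundle is $O(e^{\nu_0t})$.
\end{itemize}

\begin{theorem}\label{th:bru}
Fix $b>1$, $d>(\sqrt b+1)/(\sqrt b-1)$ and a target. For every sufficiently small $d_1>0$ there is a polynomial $p$, positive on $[-1,1]$, such that \eqref{brussel} with
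$$d_2=d\,d_1\,,\qquad a(x)=p(\cos x)\sin x$$
realizes the target in $H^1_0(0,\pi)^2$. The solutions on the invariant manifold are positive in $(0,\pi)$. The same holds for all feeds in an $L^2$ neighborhood of $a$.
\end{theorem}

Thus every property of a flow that survives small $C^r$ perturbations occurs in \eqref{brussel}. By structural stability, each hyperbolic attractor is orbit equivalent to a local attractor of \eqref{brussel}, for an open set of feeds. Suspensions of hyperbolic toral automorphisms give strange attractors with positive entropy and any number of positive Lyapunov exponents. Geometric Lorenz attractors occur as well. The error $\eta$ cannot be removed, because the eigenvalues of a stationary solution of \eqref{brussel} have geometric multiplicity at most two.

The assumptions on $b$ and $d$ say exactly that the constant state loses stability through a Turing instability when a constant feed is decreased. They exclude the ratio $d=1/64$ of \cite{A}, and we make no claim about the feed $\sin x$ itself. The attractors that we construct are small and slow.

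Our second result shows that the Turing instability is responsible for Theorem \ref{th:bru}. Let $w=(U,V)$, $D=\diag(1,d)$ with $d>0$, let $F=(f,g)$ be smooth, and consider
\begin{equation}\label{general}
w_t=Dw_{xx}+F(w)+(a(x),0)\,,\qquad 0<x<\Lambda\,.
\end{equation}
A constant equilibrium $\bar w_0$, with constant feed $a_0$, is a \emph{Turing point} if
$$
\tr F'(\bar w_0)<0\,,\qquad \det(p^2D-F'(\bar w_0))=d(p^2-k_0^2)^2\quad\text{for some }k_0>0\,.
$$
These conditions force $f_Vg_U\ne0$. So $\bar w_0$ lies on a regular curve $\bar w_s$ of zeros of $g$, which are equilibria for nearby constant feeds. Put $M=F'(\bar w_s)$, and let $\kappa$ be a root of $\det(\kappa^2D-M)=0$ near $k_0$, with $\im\kappa\ge0$. With all derivatives evaluated at $\bar w_s$, and with the bilinear dot product, define
$$
W(p)=\Bigl(\frac{dp^2-g_V}{g_U},1\Bigr),\quad W_j=W(j\kappa),\quad S=\diag(g_U,f_V),\quad R=(4\kappa^2D-M)^{-1},
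$$
$$
B_j=F''[W_j,\cdot\,]\,,\qquad B_*=\partial_U^2F'-\frac{g_{UU}}{g_U}\,\partial_UF'\,,
$$
$$
C(s)=SW_1\cdot\bigl(B_3RB_1W_1+2B_1RB_3W_1+F'''[W_3,W_1,W_1]\bigr)\,.
$$
Since $SM$ is symmetric, $W_1$ and $SW_1$ are right and left null vectors of $\kappa^2D-M$. For a $2\times2$ matrix $B$ set $m(B)=SW_1\cdot BW_1$ and $\mathfrak a(B)=(SB)_{12}-(SB)_{21}$. We call the Turing point \emph{nondegenerate} if:
\begin{itemize}
\item[(H1)] $m(B_0)\ne0$ at $s=0$. This says that the threshold is crossed transversally. We orient the curve so that $\bar w_s$ is stable for $s>0$.
\item[(H2)] $m(B_2)\,\mathfrak a(B_*)\ne m(B_*)\,\mathfrak a(B_2)$ at $s=0$.
\item[(H3)] $C(s)\ne0$ for all small $s>0$.
\end{itemize}
These conditions are generic. Indeed (H3) holds if $C(0)\ne0$, and then each of them asks that a nonzero polynomial in the second and third derivatives of $F$ at $\bar w_0$ does not vanish.

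\begin{theorem}\label{th:tur}
Fix a nondegenerate Turing point and a target. For every sufficiently large $\Lambda$ there is a smooth feed with $\|a-a_0\|_{C^r}<\eta$ such that \eqref{general}, with Neumann conditions, realizes the target in $H^1(0,\Lambda)^2$. On the invariant manifold $\|w-\bar w_0\|_{L^\infty}<\eta$.
\end{theorem}

Some condition like (H2) is needed. The next statement applies, for instance, to the FitzHugh--Nagumo system.

\begin{proposition}\label{pr:grad}
Assume that $f_V/g_U$ is constant near a Turing point $\bar w_0$. Then there is $\eta>0$ such that, for every $\Lambda$ and every smooth feed, \eqref{general} with Neumann conditions has a strict Lyapunov function along the solutions with $\|w-\bar w_0\|_{L^\infty}<\eta$.
\end{proposition}

\section{The strategy of the proofs}

We build the feed from widely separated bumps of two kinds. A \emph{cell} sits at a saddle-node bifurcation and contributes one slow variable. A \emph{link}, placed between two cells, lets us choose their actions on each other independently. The result is a chain of scalar quadratic equations with nearest neighbor coupling, and we prove that such chains realize every target. No step uses a computer. The proofs of the lemmas and propositions are in Section \ref{technicalities}.

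\subsection{Finite dimensional realizations}
We use the following facts on normally hyperbolic manifolds \cite[Theorem 4.1]{HPS}. For an ordinary differential equation, (a) and (c) imply (b). Moreover, realizing a given target is an open condition under $C^{r+1}$ perturbations of the equation near $\iota(\MM)$. We pass from one system to another by a standard reduction.

\begin{lemma}\label{le:slow}
For $\eps$ in a positive sequence tending to zero, consider
$$
\dot z=\eps f_\eps(z,y)\,,\qquad \dot y=L_\eps y+g_\eps(z,y)\,,\qquad z\in\real^N,\quad y\in E^1_\eps\,.
$$
Here $L_\eps$ generates an analytic semigroup on a Hilbert space $E_\eps$, the map $g_\eps$ takes values in $E_\eps$, and $E_\eps^1\subset E_\eps$ is a Hilbert space. Assume that, with $C,\omega>0$ independent of $\eps$,
\begin{equation}\label{semigroup}
\|e^{tL_\eps}\|_{E_\eps^1\to E_\eps^1}\le Ce^{-\omega t}\,,\qquad
\|e^{tL_\eps}\|_{E_\eps\to E_\eps^1}\le Ct^{-1/2}e^{-\omega t}\,.
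\end{equation}
Assume that, on every ball and in every $C^k$ norm, $f_\eps$ is bounded, $g_\eps\to0$ and $f_\eps(\cdot,0)\to f_0$. If $\dot z=f_0(z)$ realizes the target, then so does the system for small $\eps$, on a manifold that stays bounded as $\eps\to0$.
\end{lemma}

\begin{lemma}\label{le:scalar}
Every target is realized by an equation $y^{(n)}=P(y,\dot y,\dots,y^{(n-1)})$, where $y$ is scalar and $P$ is a polynomial with $P(0)=0$.
\end{lemma}

\begin{lemma}\label{le:chain}
Every target is realized by a system
\begin{equation}\label{chain}
\dot z_j=(Jz)_j+z_j^2\,,\qquad j=1,\dots,N\,,
\end{equation}
where $J$ is a real tridiagonal matrix.
\end{lemma}

If all products $J_{j+1,j}J_{j,j+1}$ are positive, then the bounded solutions of \eqref{chain} converge \cite{Sm}. So we must be able to produce couplings that are far from symmetric.

\subsection{Cells and links}
Let $s>0$ be small. Then $\kappa=k+i\gamma$ with $\gamma>0$, and $\gamma\to0$ as $s\to0$. We call an operator \emph{stable} if its spectrum lies in $\re\lambda<0$. The operator $\LL_0=D\partial_x^2+M$ on $L^2(\real)^2$ is stable. By formula \eqref{green} below, $G=(-\LL_0)^{-1}$ is the convolution with
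\begin{equation}\label{G0}
G(x)=\re\bigl(\rv\,\lv^Te^{i\kappa|x|}\bigr)\,,
\end{equation}
where $\rv=W_1$ and $\lv$ is a nonzero multiple of $SW_1$. We write $\langle u,v\rangle=\int u\cdot v$, without conjugation.

We prescribe the stationary solution and read off the feed. A \emph{profile} is a real function $h\in C_c^\infty(\real)$, small in $C^2$. Let $V$ be the second component of $\bar w_s$ plus $h$. Solve $dh''+g(U,V)=0$ pointwise for $U$, which is possible since $g_U\ne0$, and put $a=-U''-f(U,V)$. Then $w_h=(U,V)$ is stationary for the feed $a$, and both are constant outside the support of $h$. The linearization at $w_h$ is
$$
\LL_h=\LL_0+Q_h\,,\qquad Q_h=F'(w_h)-M\,.
$$

A profile $h$ is a \emph{cell} if the following holds. The spectrum of $\LL_h$ in $\re\lambda\ge0$ is the algebraically simple eigenvalue $0$. This eigenvalue has nonzero derivative with respect to $h$ in some direction in $C_c^\infty(\real)$. Finally, if $\LL_h\phi=0$, $\LL_h^*\psi=0$ and $\langle\psi,\phi\rangle=1$, with $\phi,\psi$ real, then
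$$
c:=\tfrac12\langle\psi,F''(w_h)[\phi,\phi]\rangle\ne0\,.
$$

\begin{lemma}\label{le:cell}
Assume (H1)--(H3) and let $\theta>0$. For all small $s>0$ there is a cell with $\|h\|_{C^{r+4}}<\theta$.
\end{lemma}

For $z\in\complex$ put $I_\pm z=\re(z\rv e^{\pm i\kappa x})$. For a cell we have $\phi=GQ_h\phi$ and $\psi=G^*Q_h^T\psi$. By \eqref{G0} there are $\phi_\pm,\psi_\pm\in\complex$ such that
\begin{equation}\label{tails}
\phi=I_\pm\phi_\pm,\quad \psi=\re(\psi_\pm\lv e^{\pm i\kappa x})\quad\text{for large }\pm x,\qquad
\langle\psi,Q_hI_\pm z\rangle=\re(\psi_\mp z)\,.
\end{equation}
These four numbers are nonzero, by uniqueness for linear differential equations.

Now fix a cell, and let $h$ be another small profile, supported in $(-1,1)$. On $L^2(-1,1)^2$ define $\mathsf t=(1-Q_hG)^{-1}Q_h$. The function $I_\pm z+G\mathsf tI_\pm z$ is annihilated by $\LL_h$. For $\pm x>1$ it equals $I_\pm T_\pm z$, where
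\begin{equation}\label{transm}
T_\pm z=z+\langle\lv e^{\mp i\kappa x},\mathsf tI_\pm z\rangle\,.
\end{equation}
Put
\begin{equation}\label{Gamma}
\Gamma(z_1,z_2)=\Bigl(\re\bigl(\psi_-z_2T_+(z_1\phi_+)\bigr),\ \re\bigl(\psi_+z_1T_-(z_2\phi_-)\bigr)\Bigr)\,.
\end{equation}
We call $h$ a \emph{link} if the real linear map $\Gamma(e^{i\kappa\ell_0},\cdot):\complex\to\real^2$ is invertible for some $\ell_0\in\real$.

\begin{lemma}\label{le:link}
Assume (H1) and (H2), and let $s>0$ be small. For every cell there are links of arbitrarily small $C^{r+4}$ norm.
\end{lemma}

An \emph{end} is a smooth function $w=(U,V)$ on $[0,\infty)$ that satisfies $dV''+g(w)=0$ and the boundary condition at $0$, equals $\bar w_s$ for large $x$, and makes $D\partial_x^2+F'(w)$ stable with that boundary condition. Its feed is again $-U''-f(w)$. For Neumann conditions the constant $\bar w_s$ is an end, by even reflection.

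\begin{lemma}\label{le:bru}
Let $b,d$ be as in Theorem \ref{th:bru} and $a_0=\sqrt d\,(\sqrt b-1)$. Then $(a_0,b/a_0)$ is a nondegenerate Turing point of the Brusselator. For small $s>0$ there is an end for the condition $w(0)=0$ with nonnegative feed, with $U,V>0$ for $x>0$, and with $U'(0),V'(0)>0$.
\end{lemma}

\subsection{Assembly}

\begin{proposition}\label{pr:glue}
Fix a small $s>0$, a cell, a link, an end and real numbers $\ell_0,\dots,\ell_{N-1}$. Assume that \eqref{chain} realizes the target and that
\begin{equation}\label{offdiag}
(J_{j+1,j},J_{j,j+1})=\Gamma(e^{i\kappa\ell_0},e^{i\kappa\ell_j})\,,\qquad 1\le j<N\,.
\end{equation}
Let $\theta>0$. For all large $\Lambda$ there is a stationary solution $w_*$ of \eqref{general}, with a smooth feed $a_*$, with the following properties. It consists of two ends, $N-1$ translates of the link and $N$ translates of profiles $\theta$-close to the cell in $C^{r+4}$, separated by intervals where $w_*=\bar w_s$. For all $a$ in an $L^2$ neighborhood of $a_*$, equation \eqref{general} realizes the target on a manifold where $\|w-w_*\|_{C^1}<\theta$.
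\end{proposition}

\begin{proof}[Proof of Theorems \ref{th:bru} and \ref{th:tur}]
Take $J$ from Lemma \ref{le:chain}. By openness we may assume that all pairs $(J_{j+1,j},J_{j,j+1})$ are nonzero, and that the target is still realized when each pair is multiplied by any factor in some interval $[1,1+\theta_1]$, $\theta_1>0$. Choose $s>0$ so small that $e^{2\pi\gamma/k}<1+\theta_1$, together with a small cell and a small link. The spiral $\{e^{i\kappa\ell}:\ell\in\real\}$ meets every ray in a geometric progression of ratio $e^{2\pi\gamma/k}$. So does its image under the isomorphism $\Gamma(e^{i\kappa\ell_0},\cdot)$. Hence \eqref{offdiag} holds after an admissible change of $J$, and Proposition \ref{pr:glue} applies. With constant ends this gives Theorem \ref{th:tur}.

For Theorem \ref{th:bru} use the ends of Lemma \ref{le:bru}. Then $a_*\ge0$, and for small $\theta$ the solutions on the manifold are positive in $(0,\Lambda)$. Rescaling to $(0,\pi)$ gives \eqref{brussel} with $d_1=\pi^2/\Lambda^2$. By the Weierstrass theorem, the functions $p(\cos x)\sin x$ with $p>0$ on $[-1,1]$ are dense among the nonnegative functions in $L^2(0,\pi)$.
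\end{proof}

\section{Technicalities}\label{technicalities}

Notation introduced in a subsection is local to it.

\subsection{Proof of Lemma \ref{le:slow}}
Cut off $f_\eps$ and $g_\eps$ smoothly outside a large ball. Then $\eps f_\eps$ and $g_\eps$ tend to zero in every global $C^k$ norm, while the constants in \eqref{semigroup} are fixed. So the center manifold theorem \cite[Chapters 6 and 9]{H}, \cite{CL} applies for small $\eps$. It gives an invariant $C^{r+2}$ graph $y=\sigma_\eps(z)$ that attracts trajectories, with asymptotic phase, at rate at least $\omega/2$. The linearized semiflow contracts its normal bundle at the same rate. Moreover
$$
\sigma_\eps(z)=\int_{-\infty}^0e^{-tL_\eps}g_\eps\bigl(z(t),\sigma_\eps(z(t))\bigr)\,dt\,,
$$
where $z(t)$ is the trajectory through $z$ on the graph. The derivatives of $z(t)$ with respect to $z$ grow at most like $e^{\omega|t|/2}$, also in the products produced by the chain rule. Hence $\sigma_\eps\to0$ in $C^{r+2}$.

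The reduced field $\eps f_\eps(z,\sigma_\eps(z))$ therefore realizes the target, in the region not affected by the cutoff, with rates $\nu,\nu_0$ of order $\eps$. For the full system, (b) follows by tracking first a trajectory on the graph and then one on the manifold. The linearized semiflow on the normal bundle is block triangular, with rates $\nu$ and $\omega/2>\nu$. This gives (c).\qed

\subsection{Proof of Lemma \ref{le:scalar}}
We embed the flow by derivatives of an observable, following Takens \cite{Ta}, and stabilize the image with a Gramian feedback, as in linear control theory \cite{Ko}.

After a small perturbation, $X$ has finitely many zeros, and at each of them $dX$ has simple eigenvalues. Regard $\MM$ as a submanifold of a Euclidean space, let $n=2\dim\MM+1$, and let $y$ be a polynomial of degree at most $2n+1$. Such polynomials have arbitrary $n$-jets at two given points. Put
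$$\iota=(y,Xy,\dots,X^{n-1}y):\MM\to\real^n\,.$$
Let $X(p)\ne0$, $p'\ne p$ and $0\ne v\in T_p\MM$. The linear maps $y\mapsto\iota(p)-\iota(p')$ and $y\mapsto d\iota(p)v$ are onto, because their components have different orders at $p$. The pairs $(p,p')$ and $(p,v)$ form manifolds of dimension less than $n$. By Sard's theorem, for almost every $y$ none of these vectors vanishes. Almost every $y$ also separates the zeros of $X$, and makes the covectors $dy\,(dX)^i$, $i<n$, span the cotangent space at each zero. So we can choose $y$ such that $\iota$ is an embedding. Adding a constant, we may assume $y>0$ on $\MM$.

Choose a smooth $P_0$ with $P_0\circ\iota=X^ny$. Then $\Sigma=\iota(\MM)$ is invariant, and carries the flow of $X$, for
$$
\dot x_i=x_{i+1}\quad(1\le i<n)\,,\qquad \dot x_n=P_0(x)\,.
$$
Along a trajectory in $\Sigma$, identify the normal spaces with each other by the linearized flow. Let $\beta(t)$ be the class of the last basis vector $e_n$ at time $t$, and set
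$$
\mathcal W(t)=\int_t^\infty e^{-2\nu(t'-t)}\beta(t')\beta(t')^T\,dt'\,.
$$
The integrand without the exponential, and its derivatives of order at most $r+2$ with respect to the base point, grow at a bounded exponential rate. So for large $\nu$ this defines a $C^{r+2}$ quadratic form on the conormal bundle of $\Sigma$.

This form is positive definite. Indeed, a null covector gives a solution of the adjoint equation $\dot\xi_i=-\xi_{i-1}-\xi_n\partial_iP_0$, $\xi_0=0$, with $\xi_n\equiv0$ on a half-line. Then $\xi_{n-1},\dots,\xi_1$ vanish in turn.

Add to $P_0$ a $C^{r+2}$ function that vanishes on $\Sigma$ and has differential $-\frac12\beta^T\mathcal W^{-1}$ there. The normal variational equation becomes $\dot v=-\frac12\beta\beta^T\mathcal W^{-1}v$. Since $\dot{\mathcal W}=2\nu\mathcal W-\beta\beta^T$, we get
$$
\frac d{dt}\,v^T\mathcal W^{-1}v=-2\nu\,v^T\mathcal W^{-1}v\,.
$$
For large $\nu$ this gives (c). Finally, divide the new right hand side by $x_1$, approximate the quotient by a polynomial in $C^{r+1}$ near $\Sigma$, and multiply by $x_1$.\qed

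\subsection{Proof of Lemma \ref{le:chain}}
A differential polynomial $P[y]$ is a polynomial in $y$ and its time derivatives. The \emph{weight} of a monomial is the total number of derivatives in it.

\smallskip\noindent\emph{Step 1: fast factors.}
Suppose that the equation $\partial_t^ny=P[y]$, with $P$ of order less than $n$, realizes the target. Let $H_\eps\to H$ be real polynomials of degree $l\ge1$, where $H(0)=1$ and all roots of $H$ have negative real part. Let $R_\eps$ be polynomials of bounded degree, with coefficients tending to zero, in the variables
\begin{equation}\label{xv}
x_i=\partial_t^iy\quad(0\le i<n)\,,\qquad v_j=(\eps\partial_t)^j\partial_t^ny\quad(0\le j<l)\,.
\end{equation}
Then, for small $\eps$, the target is realized by
\begin{equation}\label{fast}
H_\eps(\eps\partial_t)\,\partial_t^ny=P[y]+R_\eps\,.
\end{equation}
This is Lemma \ref{le:slow} in the time $t/\eps$. The slow variable is $x$, the fast variable is $v-(P(x),0,\dots,0)$, and $L_\eps$ is the companion matrix of $H$.

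Apply this to the equation of Lemma \ref{le:scalar}, with $H_\eps(\lambda)=(1+\lambda)^l$, $R_\eps=0$ and $l$ large. After renaming, the target is realized by an equation $\partial_t^ny=P[y]$ in which $P$ has no constant term and all its monomials have weight less than $n$. Let $k_1\ge1$ bound the degree of $P$, and put $K=nk_1+1$. Let $\II$ be the ideal spanned by the monomials of weight at least $n$ or degree greater than $K$. The sign $\equiv$ denotes equality modulo $\II$.

\smallskip\noindent\emph{Step 2: a chain that computes any small differential polynomial.}
Consider the recursion
\begin{equation}\label{rec}
z_{j+1}=z_{j-1}+\tau_j\dot z_j+\mu_jz_j+c_jz_j^2\,,\qquad z_0=0\,,\quad z_1=y\,.
\end{equation}
We claim that there is $m$ with the following property. For every small differential polynomial $\Xi[y]$ without constant term, taken modulo $\II$, there are coefficients $(\tau_j,\mu_j,c_j)_{j\le2m}$, continuous in $\Xi$ and with all $\tau_j\ne0$, such that
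\begin{equation}\label{compute}
z_{2m+1}\equiv y\,,\qquad z_{2m}\equiv\Xi[y]\,.
\end{equation}
The argument is related to the approximation of symplectic maps by compositions of H\'enon maps \cite{Tu}.

Let $\mathcal A$ be the finite dimensional algebra of differential polynomials in two variables $Y,Z$, without constant term, modulo $\II$. For $E\in\mathcal A$ let $E\partial_Z$ be the derivation of $\mathcal A$ that commutes with $\partial_t$ and sends $Z$ to $E$ and $Y$ to $0$. Define $E\partial_Y$ similarly. Let $\mathfrak g$ be the Lie algebra generated by
$$
Y\partial_Z,\quad \dot Y\partial_Z,\quad Y^2\partial_Z,\qquad Z\partial_Y,\quad \dot Z\partial_Y,\quad Z^2\partial_Y\,.
$$
We show that $\mathfrak g$ contains every $\Xi[Y]\partial_Z$. With $\mathsf h_i=Y^{(i)}\partial_Y-Z^{(i)}\partial_Z$ we have
$$
[Y^{(i)}\partial_Z,Z\partial_Y]=\mathsf h_i\,,\qquad
[\mathsf h_i,\Xi[Y]\partial_Z]=(\mathsf h_i\Xi+\partial_t^i\Xi)\,\partial_Z\,.
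$$
In particular $[\mathsf h_i,\dot Y\partial_Z]=2Y^{(i+1)}\partial_Z$, so all $\mathsf h_i$ belong to $\mathfrak g$ by induction. Next, $\mathsf e=[Y^2\partial_Z,Z\partial_Y]=Y^2\partial_Y-2YZ\partial_Z$ satisfies $[\mathsf e,Y^k\partial_Z]=(k+2)Y^{k+1}\partial_Z$. So all $Y^k\partial_Z$ belong to $\mathfrak g$.

Identify $Y^{(i_1)}\cdots Y^{(i_k)}$ with the symmetrization of $\lambda_1^{i_1}\cdots\lambda_k^{i_k}$. Then $Y^k$ becomes $1$, and $\mathsf h_i+\partial_t^i$ becomes the multiplication by $\pi_i+\pi_1^i$, where $\pi_i=\sum_j\lambda_j^i$. These multipliers generate the algebra of symmetric polynomials. Hence $\Xi[Y]\partial_Z\in\mathfrak g$ for all $\Xi$.

The six one-parameter groups generate the connected Lie subgroup $\mathcal G$ of $GL(\mathcal A)$ with Lie algebra $\mathfrak g$. For odd $j$ let $g_j=\exp((\tau_j\dot Y+\mu_jY+c_jY^2)\partial_Z)$, and for even $j$ exchange $Y$ and $Z$. The word $g_1\cdots g_{2m}$ sends $(Y,Z)$ to the pair $(z_{2m+1},z_{2m})$ obtained from the recursion with $(z_1,z_0)=(Y,Z)$.

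Every element of $\mathcal G$ is such a word. By Sard's theorem, for some length the map from coefficients to $\mathcal G$ has a regular point. Regular points form an open set, so we may assume that all $\tau_j\ne0$ there. Append a word that represents the inverse element. Perturb the appended word so that its $\tau_j$ are nonzero, and restore the product to the identity by a small change of the first word. We obtain a regular point, with all $\tau_j\ne0$, that is mapped to the identity. A local right inverse, evaluated at $\exp(\Xi[Y]\partial_Z)$, gives \eqref{compute}.

\smallskip\noindent\emph{Step 3: a stabilizing tail.}
Let $N=4m+2$. We continue \eqref{rec} up to $j=N$, with $c_j=0$ and $\tau_j\ne0$ for $j>2m$. Then
$$
z_{N+1}=\mathsf A(\partial_t)z_{2m+1}+\mathsf B(\partial_t)z_{2m}\,,\qquad \deg\mathsf A=2m+2\,,\quad\deg\mathsf B=2m+1\,.
$$
The polynomials $\tau_j\lambda+\mu_j$, $j>2m$, are the quotients in the Euclidean algorithm for $(\mathsf A,\mathsf B)$. For a generic pair of these degrees the algorithm has $2m+2$ quotients, all of degree one. So, up to a common constant factor, a dense set of pairs comes from such tails.

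For $\Xi=0$ let $p(\partial_t)y$ and $q(\partial_t)y$ be the linear parts of $z_{2m+1}$ and $z_{2m}$. By \eqref{rec}, $p$ and $q$ are coprime, of degrees $2m$ and $2m-1$. By \eqref{compute}, $\lambda^n$ divides $p-1$ and $q$; in particular $N>n$. Solve
$$
\mathsf A_0p+\mathsf B_0q=\lambda^n(1+\lambda)^{N-n}
$$
with $\deg\mathsf B_0<2m$, and then add $(-q\varrho,p\varrho)$ to $(\mathsf A_0,\mathsf B_0)$, with $\varrho$ of degree one. For a suitable $\varrho$ the new pair has degrees $2m+2$ and $2m+1$, and $\mathsf B_0(0)\ne0$. The equation shows that $\lambda^n$ divides $\mathsf A_0$.

Fix a pair $(\mathsf A,\mathsf B)$ in the dense set, close to $(\mathsf A_0,\mathsf B_0)$. The operator $\mathsf B(\partial_t)$ is invertible modulo $\II$. For a small differential polynomial $\hat P$ without constant term, use Step 2 with
$$
\Xi\equiv-\mathsf B(\partial_t)^{-1}\bigl(\mathsf A(\partial_t)y+\hat P[y]\bigr)\,,
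$$
which is small. The condition $z_{N+1}=0$ then reads $E[y]=0$, where
$$
E[y]:=\mathsf A(\partial_t)z_{2m+1}+\mathsf B(\partial_t)z_{2m}\equiv-\hat P[y]\,.
$$
The coefficients of $E$ are continuous in $\hat P$. For $\hat P=0$ the symbol of the linear part of $E$ has degree $N$, is divisible by $\lambda^n$ and is close to $\lambda^n(1+\lambda)^{N-n}$. So it equals $\lambda^nH(\lambda)$, where all roots of $H$ have negative real part. Multiplying $(\mathsf A,\mathsf B)$ by a constant, we may assume $H(0)=1$.

\smallskip\noindent\emph{Step 4: scaling.}
Let $\delta=\eps^{1/k_1}$. Define $\hat P$ by multiplying each monomial of $P$, of degree $k$ and weight $i$, by $\delta^{1-k}\eps^{n-i}$. This factor is at most $\delta$, so $\hat P\to0$. Hence
$$
E[y]=H_\eps(\partial_t)\partial_t^ny-\hat P[y]-\hat R[y]\,,\qquad H_\eps\to H\,.
$$
Here $\hat R$ is a combination of nonlinear monomials in $\II$, of order less than $N$, with bounded degrees and coefficients.

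Substitute $y(t)=\delta\tilde y(\eps t)$, divide by $\delta\eps^n$, and use the variables \eqref{xv} for $\tilde y$. A monomial of $\hat R$ of degree $k$ and weight $i$ acquires a factor at most $\delta^{k-1}\eps^{\min(i,n)-n}$. This is at most $\delta$, because either $k\ge2$ and $i\ge n$, or $k>K$. So $E[y]=0$ takes the form \eqref{fast}, and realizes the target for small $\eps$.

Since all $\tau_j\ne0$, the map $(y,\dots,y^{(N-1)})\mapsto(z_1,\dots,z_N)$ is a triangular polynomial diffeomorphism. It conjugates $E[y]=0$ to the system \eqref{rec} with $z_0=z_{N+1}=0$. By openness we can make all $c_j$ nonzero. Rescaling each $z_j$ gives \eqref{chain}.\qed

\subsection{Two expansions}
The linear part of $h\mapsto w_h-\bar w_s$ is $\dot w_h=(-(dh''+g_Vh)/g_U,\,h)$. Integration by parts gives
\begin{equation}\label{first}
\int\dot w_h\,e^{ipx}dx=W(p)\int h\,e^{ipx}dx\qquad(p\in\complex)\,.
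\end{equation}
Let $\mathcal K$ be a compact operator on $L^2(-1,1)^2$ and let $\alpha,\beta$ be smooth. For profiles supported in $(-1,1)$ consider
$$
\Phi(h)=\langle\beta,(1-Q_h\mathcal K)^{-1}Q_h\alpha\rangle=\Phi_1(h)+\Phi_2(h)+O(\|h\|_{C^2}^3)\,,
$$
with $\Phi_1$ linear and $\Phi_2$ quadratic. Then $\Phi_1(h)=\langle\beta,F''[\dot w_h,\alpha]\rangle$. For $\rho\in C_c^\infty(-1,1)$ and $h_\nu=\nu^{-2}\rho\cos\nu x$ we have, as $\nu\to\infty$,
\begin{equation}\label{second}
\Phi_1(h_\nu)\to0\,,\qquad \Phi_2(h_\nu)\to\frac{d^2}{4g_U^2}\int\rho^2\,\beta\cdot B_*\alpha\,.
\end{equation}
To see this, note that $Q_h(x)$ is a smooth function of $(h(x),h''(x))$. Let $Q^{(1)}$ and $Q^{(2)}$ be its linear and quadratic parts, so that
$$\Phi_2=\langle\beta,Q^{(2)}\alpha\rangle+\langle\beta,Q^{(1)}\mathcal KQ^{(1)}\alpha\rangle\,.$$
We have $h_\nu\to0$ and $h_\nu''+\rho\cos\nu x\to0$ uniformly. So $Q^{(1)}$ is bounded and tends weakly to zero, and the second term tends to zero by compactness. Implicit differentiation shows that the coefficient of $(h'')^2$ in $Q^{(2)}$ is $d^2B_*/(2g_U^2)$. Since $(h_\nu'')^2$ tends weakly to $\rho^2/2$, \eqref{second} follows.

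\subsection{Proof of Lemma \ref{le:cell}}
The eigenvalue is obtained as a weakly coupled bound state, in the manner of \cite{Si}.

\smallskip\noindent\emph{Step 1: the eigenvalue equation.}
For $(\lambda,s)$ near zero write
$$
\det(\lambda+PD-M)=d\bigl((P-P_0(\lambda,s))^2+\Theta(\lambda,s)\bigr)\,.
$$
At the origin $P_0=k_0^2$, $\Theta=0$ and $d\,\partial_\lambda\Theta=\tr(k_0^2D-M)>0$. Also $\partial_s\Theta$ is a nonzero multiple of $m(B_0)$, because $\adj(k_0^2D-M)$ is a nonzero multiple of $W_1(SW_1)^T$. So $\Theta(0,s)>0$ for small $s>0$, and then $M-p^2D$ has negative trace and positive determinant for all real $p$. We solve $\Theta=\vs^2$ for $\lambda$ and use $\vs$ as the spectral parameter.

For $s>0$ and small $\lambda$ with $\re\lambda\ge0$, the roots $P_\pm=P_0\pm i\vs$ are not real. By continuity from $\lambda=0$ they lie in opposite half-planes. Choose the sign of $\vs$ so that $\im P_+>0$; then $\re\vs>0$. By residues, $G_\lambda=(\lambda-\LL_0)^{-1}$ has the kernel
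\begin{equation}\label{green}
G_\lambda(x)=\frac1{4d\vs}\sum_\pm\frac{\adj(\lambda+P_\pm D-M)}{\sqrt{P_\pm}}\,e^{\pm i\sqrt{P_\pm}\,|x|}\,.
\end{equation}
At $\vs=0$ the adjugate has rank one. Hence, for $x,y\in[-1,1]$,
$$
G_\lambda(x-y)=\vs^{-1}\rv_s\lv_s^T\cos k_s(x-y)+\RR(x-y)\,.
$$
Here $k_s,\rv_s,\lv_s$ are real and smooth in $s$, and $\rv_0,\lv_0$ are nonzero multiples of $W_1,SW_1$. The kernel $\RR$ is continuous and even, analytic in $\vs$ near $0$, smooth in $s$, and real for real $\vs$.

Let $h$ be even, small and supported in $(-1,1)$. The eigenvalues of $\LL_h$ outside the spectrum of $\LL_0$ are, with algebraic multiplicity, the zeros of the perturbation determinant $\det(1-Q_hG_\lambda)$; see \cite[Chapter IV]{GK}. Separating even and odd functions, this determinant equals
$$
\det(1-Q_h\RR)\,(1-K_\even/\vs)(1-K_\odd/\vs)\,,
$$
where the first factor does not vanish,
$$
K_\even(\vs,s,h)=\langle\lv_s\cos k_sx,(1-Q_h\RR)^{-1}Q_h\rv_s\cos k_sx\rangle\,,
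$$
and $K_\odd$ has sines in place of cosines. Both functions vanish for $h=0$. So in a fixed small disc the equations $\vs=K_\even$ and $\vs=K_\odd$ have exactly one root each. These roots $\vs_\even(s,h)$, $\vs_\odd(s,h)$ are simple, real and smooth in $(s,h)$.

For $\re\lambda\ge0$ and $\lambda$ outside a fixed neighborhood of $0$, the operator $G_\lambda$ is bounded uniformly in $s$. Thus $\LL_h$ has no spectrum there.

\smallskip\noindent\emph{Step 2: a simple zero eigenvalue.}
Set $\vs=s=0$. By \eqref{first}, the linear parts of $K_\even$ and $K_\odd$ in $h$ are
$$
C_0\Bigl(m(B_0)\int h\ \pm\ m(B_2)\int h\cos2k_0x\Bigr)\,,\qquad C_0\ne0\,.
$$
By (H1) there is an even $h_0$ on which both equal $1$. For small $(s,h)$, both roots therefore increase at a rate close to $1$ in the direction $h_0$.

We claim that there are arbitrarily small even profiles with $K_\even=0\ne K_\odd$. If the linear part of $K_\even$ vanishes on $h_1$, there is a curve $h=th_1+O(t^2)h_0$ on which $K_\even=0$.

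If $m(B_2)\ne0$, choose $h_1$ with $\int h_1\cos2k_0x\ne0$. Then $K_\even-K_\odd$ is of exact order $t$ on the curve. If $m(B_2)=0$, then $K_\even-K_\odd$ has no linear part, and $m(B_*)\ne0$ by (H2). Take $h_1=h_\nu+o(1)h_0$, with $\rho$ even and $\int\rho^2\cos2k_0x\ne0$. By \eqref{second}, for large $\nu$ the difference $K_\even-K_\odd$ is of exact order $t^2$. This proves the claim.

For such a profile $\vs_\even(0,h)=0\ne\vs_\odd(0,h)$. If $\vs_\odd>0$, move in the direction $-h_0$ until it vanishes. In either case one root is now zero and the other is negative. For all small $s>0$, a further small move along $h_0$ makes the larger root equal to $\sqrt{\Theta(0,s)}$, while the other remains negative. The spectrum of $\LL_h$ in $\re\lambda\ge0$ is then the simple eigenvalue $0$.

\smallskip\noindent\emph{Step 3: the two remaining conditions.}
Vary $h$ in a direction $\hat h\in C_c^\infty(1,\infty)$, and put $\dot Q=F''[\dot w_{\hat h},\cdot\,]$. The derivative of the eigenvalue is $\dot\lambda=\langle\psi,\dot Q\phi\rangle$. By \eqref{tails} and \eqref{first}, $\dot\lambda=\int\hat h\,\Omega_1$, where $\Omega_1$ is a combination of products of two of the functions $e^{i\kappa x}$, $e^{-i\bar\kappa x}$. The derivative of the eigenvalue in the direction $h_0$ is nonzero by Step 2. So we are done if $c\ne0$.

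Suppose $c=0$. Then there are $u,v\in H^2(\real)^2$ with
$$
\LL_hu=-F''(w_h)[\phi,\phi]\,,\qquad \LL_h^*v=-F''(w_h)[\phi,\cdot\,]^T\psi\,.
$$
If $\dot\lambda=0$, then $\LL_h\dot\phi=-\dot Q\phi$ and $\LL_h^*\dot\psi=-\dot Q^T\psi$. It follows that
$$
2\dot c=\langle\psi,\dot Qu\rangle+2\langle v,\dot Q\phi\rangle+\langle\psi,F'''[\dot w_{\hat h},\phi,\phi]\rangle\,.
$$
For $x>1$, $u$ and $v$ are combinations of $e^{i\kappa x}$, $e^{-i\bar\kappa x}$ and products of two of them. There is no resonance, since the products decay at rate $2\gamma$. The coefficients of $e^{2i\kappa x}$ in $u$ and $v$ are
$$\tfrac14\phi_+^2RB_1\rv\qquad\text{and}\qquad\tfrac14\phi_+\psi_+R^TB_1^T\lv\,.$$
So the expression for $2\dot c$ equals $\int\hat h\,\Omega_2$, where $\Omega_2$ is a finite sum of exponentials. By \eqref{first}, the coefficient of $e^{3i\kappa x}$ in $\Omega_2$ is a nonzero multiple of $\phi_+^2\psi_+C(s)$. By (H3), $\Omega_2$ is not a multiple of $\Omega_1$.

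Hence some $\hat h$ has $\dot\lambda=0$ and $\dot c\ne0$. By the implicit function theorem the eigenvalue remains zero on a curve $h+t\hat h+O(t^2)h_0$. For small $t\ne0$ these profiles are cells.\qed

\subsection{Proof of Lemma \ref{le:link}}
By \eqref{transm}, $T_\pm z=p_\pm z+q_\pm\bar z$, where
$$
p_\pm=1+\tfrac12\langle\lv e^{\mp i\kappa x},\mathsf t\,\rv e^{\pm i\kappa x}\rangle\,,\qquad
q_\pm=\tfrac12\langle\lv e^{\mp i\kappa x},\mathsf t\,\bar\rv e^{\mp i\bar\kappa x}\rangle\,.
$$
The linear parts of $p_+$ and $p_-$ in $h$ coincide, and $q_\pm=O(\|h\|_{C^2})$. We can write $\Gamma(z_1,z_2)=(\re(z_2\mathcal Az_1),\re(z_2\mathcal Bz_1))$, with
$$
\mathcal Az=\psi_-(p_+\phi_+z+q_+\bar\phi_+\bar z)\,,\qquad
\mathcal Bz=\phi_-(p_-\psi_+z+\bar q_-\bar\psi_+\bar z)\,.
$$

Suppose that no small $h$ is a link. Then $\mathcal Az$ and $\mathcal Bz$ are linearly dependent over $\real$ for all $z$. As $\mathcal A$ is invertible, $\mathcal B$ is a real multiple of $\mathcal A$. Comparing coefficients gives $\bar q_-/p_-=\vartheta q_+/p_+$, where $\vartheta=\psi_+\bar\phi_+/(\bar\psi_+\phi_+)$ does not depend on $h$. Therefore
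\begin{equation}\label{recip}
\bar q_--\vartheta q_+=O(\|h\|_{C^2}^3)\,.
\end{equation}

For a real matrix $B$ put $\zeta(B)=\lv\cdot B\bar\rv$, and let $\tilde B=F''[W(2k),\cdot\,]$. By \eqref{first} the linear part of $q_\pm$ is $\frac12\zeta(\tilde B)\int he^{\mp2ikx}$. By \eqref{second} its quadratic part at $h_\nu$ tends to
$$\frac{d^2}{8g_U^2}\,\zeta(B_*)\int\rho^2e^{\mp2ikx}\,.$$
Both integrals can be made nonzero. So \eqref{recip} shows that $\zeta(\tilde B)$ and $\zeta(B_*)$ both lie on the real line $\{\zeta:\bar\zeta=\vartheta\zeta\}$.

On the other hand, up to a complex factor independent of $B$, $\zeta(B)$ equals $SW_1\cdot B\overline{W_1}$. The imaginary part of this number is $(2dk\gamma/g_U)\,\mathfrak a(B)$. As $s\to0$ its real part tends to $m(B)$, and $\tilde B$ tends to $B_2$. By (H2), $\zeta(\tilde B)$ and $\zeta(B_*)$ are linearly independent over $\real$ for all small $s>0$. This is a contradiction.\qed

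\subsection{Proof of Proposition \ref{pr:glue}}
The reduction is similar to the one used for weakly interacting pulses \cite{Sa,TZ}. Let $L$ be a large multiple of $2\pi/k$, and put $\eps=e^{-2\gamma L}$. Set
$$
x_1=4L\,,\qquad x_j'=x_j+L+\ell_0\,,\qquad x_{j+1}=x_j'+L+\ell_j\,,
$$
and let $\Lambda\ge x_N+4L$. All estimates below are for $L\to\infty$ and are uniform in $\Lambda$.

Let $h$ be the cell, and let $h_0$ be a direction in which its eigenvalue has derivative $1$. We center the profile $h+\eps t_jh_0$ at $x_j$, with constants $t_j$ to be chosen. We center a link at each $x_j'$, and put the end and its reflection at $0$ and $\Lambda$. This defines $w_*$ and $a_*$. Let $\LL=D\partial_x^2+F'(w_*)$ on $(0,\Lambda)$, and let $\phi_j,\psi_j$ be the translates of $\phi,\psi$ to $x_j$.

\smallskip\noindent\emph{Step 1: the spectral gap.}
Each of the $2N+1$ pieces has its own operator, on the line or on a half-line; for the cells we take the unperturbed one. For some $\omega>0$ their resolvents $R_i(\lambda):L^2\to H^1$ are bounded on
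$$
\Omega=\{\lambda:\ \re\lambda\ge-2\omega,\ |\lambda|\ge\omega\}\,.
$$
Choose smooth functions $\chi_i$ with $\sum\chi_i^2=1$ and $\chi_i',\chi_i''=O(1/L)$, such that $\chi_i=1$ within distance $L/4$ of the $i$-th piece. Then, as operators on $L^2$ and uniformly on $\Omega$,
$$
(\lambda-\LL)\sum_i\chi_iR_i(\lambda)\chi_i=1+O(1/L)\,.
$$
Since $\LL$ has compact resolvent, it has no spectrum in $\Omega$, and its resolvent there is $\sum\chi_iR_i\chi_i+O(1/L)$. Integrating over $|\lambda|=\omega$, we find the spectral projection
$$
\Pi=\sum_j\phi_j\langle\psi_j,\cdot\,\rangle+o(1)\qquad\text{from }L^2\text{ to }H^1.
$$
It has rank $N$. Moreover $\LL$ is a uniformly bounded perturbation of $D\partial_x^2$, so it satisfies uniform sectorial estimates for large $|\lambda|$. The contour integral for the semigroup then gives \eqref{semigroup} on $\ker\Pi$, with the norms of $L^2$ and $H^1$.

\smallskip\noindent\emph{Step 2: the small eigenvalues.}
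Let $Q_j$ be the potential of the unperturbed cell, and $\dot Q_j$ its derivative in the direction $h_0$, both translated to $x_j$. Let $\mathsf t_j$ be the operator $\mathsf t$ translated to $x_j'$, with $\mathsf t_0=\mathsf t_N=0$. Put
$$
\hat\phi_j=\phi_j+G\mathsf t_{j-1}\phi_j+G\mathsf t_j\phi_j\,,
$$
cut off smoothly at distance $L$ from the boundary. By \eqref{G0}, each passage between a cell and an adjacent link costs a factor $O(\eps^{1/2})$. The two correction terms cancel the action of the adjacent links on $\phi_j$. The cutoff and the more distant interactions contribute $O(\eps^{3/2})$. Therefore, in $L^2$,
\begin{align*}
\LL\hat\phi_j={}&Q_{j+1}(\phi_j+G\mathsf t_j\phi_j)+Q_{j-1}(\phi_j+G\mathsf t_{j-1}\phi_j)\\
&+Q_jG(\mathsf t_{j-1}+\mathsf t_j)\phi_j+\eps t_j\dot Q_j\phi_j+O(\eps^{3/2})\,,
\end{align*}
where $Q_0=Q_{N+1}=0$. In particular $\LL\hat\phi_j=O(\eps)$.

Note that $e^{i\kappa L}=\eps^{1/2}$. In the coordinate centered at $x_{j+1}$, and to the right of the $j$-th link,
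$$\phi_j+G\mathsf t_j\phi_j=\eps\,I_+\bigl(e^{i\kappa\ell_j}T_+(e^{i\kappa\ell_0}\phi_+)\bigr)\,.$$
The analogous formula with $I_-$ and $T_-$ holds at $x_{j-1}$. By \eqref{tails}, \eqref{Gamma} and \eqref{offdiag} we obtain, for $i\ne j$,
\begin{equation}\label{matrix}
\langle\psi_i,\LL\hat\phi_j\rangle=\eps J_{ij}+o(\eps)\,.
\end{equation}
In the same way $\langle\psi_j,Q_jG(\mathsf t_{j-1}+\mathsf t_j)\phi_j\rangle=\eps r_j$, with $r_j$ independent of $L$ and of the $t_i$. We choose $t_j=J_{jj}-r_j$. Then \eqref{matrix} also holds for $i=j$.

Put $\Phi_j=\Pi\hat\phi_j$, and define $\Psi_j$ by $\Pi=\sum\Phi_j\langle\Psi_j,\cdot\,\rangle$. By Step 1, $\Phi_j=\phi_j+o(1)$ in $H^1$ and $\Psi_j=\psi_j+o(1)$ in $L^2$. Since $\Pi$ commutes with $\LL$ and $\LL\hat\phi_j=O(\eps)$,
$$
\langle\Psi_i,\LL\Phi_j\rangle=\langle\Psi_i,\LL\hat\phi_j\rangle=\eps J_{ij}+o(\eps)\,.
$$

\smallskip\noindent\emph{Step 3: the nonlinear equation.}
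Let $\|a-a_*\|_{L^2}\le\eps^3$. Write $w=w_*+\eps u$, where $u=\sum z_j\Phi_j+y$ and $\Pi y=0$. Then \eqref{general} becomes $u_t=\LL u+\eps\mathcal N_\eps(u)$, with
\begin{align*}
\mathcal N_\eps(u)&=\eps^{-2}\bigl(F(w_*+\eps u)-F(w_*)-\eps F'(w_*)u+(a-a_*,0)\bigr)\\
&=\tfrac12F''(w_*)[u,u]+O(\eps)\,.
\end{align*}
The estimate holds in every $C^k$ norm, from balls of $H^1$ to $L^2$, because the embedding of $H^1$ in $L^\infty$ is uniform in $\Lambda$.

The number $\frac12\langle\Psi_i,F''(w_*)[\Phi_j,\Phi_l]\rangle$ tends to $c$ if $i=j=l$, and to $0$ otherwise. Projecting, we obtain a system as in Lemma \ref{le:slow}, with $f_0(z)_j=(Jz)_j+cz_j^2$. This is \eqref{chain} in the variable $cz$. The lemma applies along any sequence of admissible $(L,\Lambda,a)$ with $L\to\infty$. So for every large $L$ the target is realized for all admissible $\Lambda$ and $a$.

On the invariant manifold, solutions exist for all times, $u$ is bounded in $H^1$ and $u_t-Du_{xx}$ is bounded in $L^2$. For $0<t\le1$ the heat semigroup maps $L^2$ to $C^1$ with norm $O(t^{-3/4})$. By Duhamel's formula $\|w-w_*\|_{C^1}=O(\eps)$. It remains to fix $L$ large.\qed

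\subsection{Proof of Lemma \ref{le:bru}}
\emph{Nondegeneracy.} The constant states are $(A,b/A)$, with feed $A$. Conditions (H1)--(H3) are not affected by rescaling $U$ and $V$, so we put $U=A(1+\xi_1)$ and $V=\frac bA(1+\xi_2)$. Then $F$ is an affine map plus $\nv N$, where
$$
N=(1+\xi_1)^2(1+\xi_2)\,,\qquad \nv=(b,-A^2)\,,\qquad M=\begin{pmatrix}b-1&b\\-A^2&-A^2\end{pmatrix}.
$$
The roots $\sigma=\kappa^2$ and $\sigma'$ of $\det(PD-M)=dP^2+(A^2-d(b-1))P+A^2$ satisfy
$$
\sigma\sigma'=A^2/d\,,\qquad(1+\sigma)(1+\sigma')=b\,.
$$
At $A=a_0$ we have $\sigma=\sigma'=\sqrt b-1$, and $\tr M=b-1-a_0^2$ is negative by the assumption on $d$. So this is a Turing point. The stable side is $A>a_0$, where
\begin{equation}\label{gain}
b<\min\bigl\{1+A^2,\ (1+A/\sqrt d)^2\bigr\}\,.
\end{equation}

The vector $W_j$ is a multiple of $v_j=(\sigma'+j^2,-\sigma')$, and
$$
N''[v_j,\cdot\,]=2(j^2,\sigma'+j^2)\,,\qquad B_*=-2\,\nv\,(2,1)\,,\qquad S\nv=-bA^2(1,1)\,.
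$$
For $B=\nv\,(l_1,l_2)$, the numbers $m(B)$ and $\mathfrak a(B)$ at the threshold are fixed nonzero multiples of $(\sigma+1)l_1-\sigma l_2$ and $l_1-l_2$. So (H1) reads $\sigma^2\ne0$, and (H2) reads
$$(4-\sigma^2)+\sigma(\sigma+2)=4+2\sigma\ne0\,.$$
Next, $C(s)$ is a nonzero multiple of
$$
N''[v_3,R\nv]\,N''[v_1,v_1]+2N''[v_1,R\nv]\,N''[v_3,v_1]+N'''[v_3,v_1,v_1]\,,
$$
where
$$
R\nv=\frac{\bigl(4b,\,-\sigma'(4\sigma+1)\bigr)}{3(4\sigma-\sigma')}\,.
$$
After the substitution $\sigma=b/(1+\sigma')-1$, this is a rational function of $\sigma'$. Its value at $\sigma'=0$ is $36b/(b-1)$, so it has finitely many zeros. For $A$ slightly larger than $a_0$ we have $|\sigma'|=A/\sqrt d$, and (H3) follows.

\smallskip\noindent\emph{The end.}
We return to the variables $U,V$ and fix $A>a_0$. Consider first
$$U_0=A\,,\qquad V_0=\frac bA\bigl(1-e^{-Ax/\sqrt d}\bigr)\,.$$
This pair solves $dV''+bU-U^2V=0$, although $U_0(0)\ne0$. The linearization at $(U_0,V_0)$, with Dirichlet conditions, is
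$$
(u,v)\mapsto(u''-u+A^2v+\mu u,\ dv''-A^2v-\mu u)\,,\qquad \mu=2AV_0-b\,,\quad|\mu|\le b\,.
$$
Without the terms $\pm\mu u$ the operator is triangular and stable. The resolvent of this triangular operator maps $(e,-e)$ to a pair with first component $K_\lambda(-\partial_x^2)e$, where
$$
K_\lambda(P)=\frac{\lambda+dP}{(\lambda+1+P)(\lambda+A^2+dP)}\,,\qquad
\frac1{K_\lambda(P)}=\lambda+1+P+A^2\,\frac{\lambda+1+P}{\lambda+dP}\,.
$$
For $P>0$ and $\re\lambda\ge0$, the last fraction lies in the disc whose diameter joins $1$ and $(1+P)/(dP)$. Therefore
$$
\re\frac1{K_\lambda(P)}\ge\min\Bigl\{1+P+A^2,\ (1+P)\Bigl(1+\frac{A^2}{dP}\Bigr)\Bigr\}\ge\min\bigl\{1+A^2,\ (1+A/\sqrt d)^2\bigr\}\,.
$$
By \eqref{gain}, $\|K_\lambda(-\partial_x^2)\mu\|<1$ uniformly in $\re\lambda\ge0$. So the linearization is stable, and its resolvent is bounded from $L^2$ to $H^1$ on this half-plane.

Let $\chi$ be smooth and concave on $[0,\infty)$, with $\chi(0)=0$ and $\chi=1$ on $[1,\infty)$. Put $U=A\chi(x/\delta)$, and let $V\in V_0+H_0^1$ solve $-dV''+U^2V=bU$. The equation for $V-V_0$ is uniformly coercive, and its right hand side $b(U-A)-(U^2-A^2)V_0$ tends to zero in $L^2$ as $\delta\to0$. So $V-V_0\to0$ in $H^1$. Consequently $F'(U,V)-F'(U_0,V_0)$ tends to zero in $L^2$, hence as an operator from $H^1$ to $L^2$.

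For small $\delta$ the linearization at $(U,V)$ is thus stable, and $UV<b+1$. The feed $-U''+(b+1-UV)U$ is then nonnegative, and tends to $A$ at infinity. By the maximum principle $V>0$ for $x>0$, and $V'(0)>0$.

Finally, for $x\ge\delta$ the function $V-b/A$ is a multiple of $e^{-Ax/\sqrt d}$. Cut it off far from the boundary, and there recompute $U$ as for a profile. This change is arbitrarily small in every $C^k$ norm, so all the properties above persist.\qed

\subsection{Proof of Proposition \ref{pr:grad}}
We use a modified energy in the style of \cite{BM}. Take $S$, $M$ and $W_1$ at $s=0$. Zero is a simple eigenvalue of $M-k_0^2D$, so $SW_1\cdot W_1\ne0$. Change the sign of $S$, if necessary, to make this number positive. By assumption $SF'(w)$ is symmetric near $\bar w_0$, so $SF=\nabla\mathcal F$ there. The functional
$$
E=\int\Bigl(\tfrac12SDw_x\cdot w_x-\mathcal F(w)-S(a,0)\cdot w\Bigr)dx
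$$
satisfies $\dot E=-\langle Sw_t,w_t\rangle$.

There are a constant $c_0>0$ and a bounded family of symmetric matrices $K(p)$, $p\ge0$, such that
$$
2K(p)(M-p^2D)v\cdot v-Sv\cdot v\le-c_0|v|^2\,.
$$
For $p$ near $k_0$, take a large multiple of $\Pi^T\Pi$, where $\Pi$ is the spectral projection of $M-k_0^2D$ for its negative eigenvalue. For the other values of $p$ the matrices $M-p^2D$ are uniformly stable, and we solve a Lyapunov equation.

Let $K$ act as a multiplier on cosine series. Since $w_t$ solves the linearized equation,
$$
\frac d{dt}\bigl(E+\langle Kw_t,w_t\rangle\bigr)\le-\bigl(c_0-2\|K\|\,\|F'(w)-M\|_{L^\infty}\bigr)\|w_t\|_{L^2}^2\,.
$$
The constants do not depend on $\Lambda$ or $a$, and the claim follows.\qed

\end{document}
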